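\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hg}{\mathcal H_\gamma}
\newcommand{\FO}{\mathcal F_2\Omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cat}{cat}

\begin{document}
\title[A short construction of concentrating solutions]{A short construction of concentrating solutions for a Liouville type equation with variable intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
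\begin{abstract}
We give a short, self-contained proof of the theorem of Pistoia and Ricciardi on sign-changing two-bubble solutions of $-\Delta u=\rho^2(e^u-\tau e^{-\ga u})$. The linearized operator is inverted with one explicit test function and the spectral gap of the sphere, and the energy is never expanded. We count the nodal domains exactly, except in one degenerate case which the original argument also leaves open.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Onsager's statistical theory of planar vortices \cite{On} describes turbulent equilibria by elliptic equations with exponential nonlinearities. For vortices with two intensities of opposite signs, the mean field equation of Neri \cite{Neri} leads to
\begin{equation}\label{p}
\left\{
\begin{aligned}
-\Delta u&=\rho^2\big(e^{u}-\tau e^{-\ga u}\big)&&\hbox{in }\Omega,\\
u&=0&&\hbox{on }\partial\Omega.
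\end{aligned}\right.
\end{equation}
Throughout, the smooth bounded domain $\Omega\subset\rr^2$ and the numbers $\ga,\tau>0$ are fixed, and $\rho\to0^+$.

For the Liouville equation, which corresponds to $\tau=0$, concentrating solutions were built by Baraket and Pacard \cite{BarPac}, and then through finite dimensional reductions by Esposito, Grossi and Pistoia \cite{EGP} and by del Pino, Kowalczyk and Musso \cite{DKM}. Bartolucci and Pistoia \cite{BP} found sign-changing solutions when $\ga=\tau=1$. Pistoia and Ricciardi \cite{PR} treated all $\ga,\tau>0$. The purpose of this note is to give a simpler proof of their Theorem~1.1.

Let $G$ be the Dirichlet Green's function of $-\Delta$ in $\Omega$, and let $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$. For $\xi$ in the configuration space $\FO=\{(\xi_1,\xi_2)\in\Omega^2:\xi_1\ne\xi_2\}$, put
$$
\Hg(\xi)=H(\xi_1,\xi_1)+\frac{H(\xi_2,\xi_2)}{\ga^2}-\frac{2G(\xi_1,\xi_2)}{\ga},
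\qquad
G_\xi=8\pi G(\cdot,\xi_1)-\frac{8\pi}{\ga}G(\cdot,\xi_2),
$$
and define $\de_1,\de_2>0$ by
\begin{equation}\label{delta}
\de_1^2=\frac{\rho^2}8\,e^{8\pi H(\xi_1,\xi_1)-\frac{8\pi}\ga G(\xi_1,\xi_2)},
\qquad
\de_2^2=\frac{\rho^2\tau\ga}8\,e^{8\pi H(\xi_2,\xi_2)-8\pi\ga G(\xi_1,\xi_2)}.
\end{equation}
A \emph{triple zero} of $G_\xi$ is a point of $\overline\Omega\setminus\{\xi_1,\xi_2\}$ where $G_\xi$, $\nabla G_\xi$ and $D^2G_\xi$ all vanish. We write $\cat$ for the Ljusternik--Schnirelmann category and $\|\cdot\|$ for the norm of $H^1_0(\Omega)$.

\begin{thm}\label{thm:main}
For every sufficiently small $\rho>0$, problem \eqref{p} has at least $\cat(\FO)$ distinct sign-changing solutions. Each of them, say $u_\rho$, comes with a point $\xi_\rho\in\FO$. Every sequence $\rho\to0$ has a subsequence along which $\xi_\rho$ tends to a critical point $\xi^*\in\FO$ of $\Hg$ and
$$
u_\rho\to G_{\xi^*}\quad\hbox{in } C^2_{\rm loc}(\overline\Omega\setminus\{\xi_1^*,\xi_2^*\})\hbox{ and in }W_0^{1,q}(\Omega),\quad 1\le q<2.
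$$
In addition, the following hold.
\begin{enumerate}
\item[(i)] With $\de_1,\de_2$ given by \eqref{delta} at $\xi=\xi_\rho$, we have, uniformly in $\Omega$,
\begin{align*}
u_\rho(x)={}&\log\frac1{(\de_1^2+|x-\xi_{\rho,1}|^2)^2}+8\pi H(x,\xi_{\rho,1})\\
&-\frac1\ga\Big[\log\frac1{(\de_2^2+|x-\xi_{\rho,2}|^2)^2}+8\pi H(x,\xi_{\rho,2})\Big]+\phi_\rho(x)+O(\rho^2),
\end{align*}
and $\|\phi_\rho\|\le C_p\,\rho^{2/p}$ for every $p>1$.
\item[(ii)] Exactly two components of $\Omega\setminus\{u_\rho=0\}$ contain a ball of radius independent of $\rho$, and on any other component $|u_\rho|\le C|1-\tau|\rho^2$. There is no other component at all if $\tau=1$, or if $\Omega$ is simply connected, or if $G_\xi$ has no triple zero for any critical point $\xi$ of $\Hg$.
\item[(iii)] For $\ga=\tau=1$ there are at least $\cat\big(\FO/(x,y)\sim(y,x)\big)$ pairs $\pm u_\rho$ of such solutions.
\end{enumerate}
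\end{thm}

The wording differs from that of \cite{PR} in three places.

First, (iii) is stated there under the sole assumption $\ga=1$. The condition $\tau=1$ is necessary: if $\ga=1$ and both $u$ and $-u$ solve \eqref{p}, then $(1-\tau)(e^u+e^{-u})=0$.

Second, we make the passage to subsequences explicit. It is also needed in the argument of \cite{PR}, and it can be dropped when $\Hg$ has finitely many critical points (Remark~\ref{rmk:family}).

Third, \cite{PR} asserts without conditions that there are exactly two nodal domains. The proof given there assumes that a third one would contain a fixed ball, so it yields only the first assertion of (ii). We obtain that assertion in all cases, and the literal count in all cases but one: $\tau\neq1$, $\Omega$ multiply connected, and a limit profile with a triple zero. In that case we neither prove nor disprove the literal count. Remark~\ref{rmk:model} shows the obstruction.

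We keep the ansatz and the reduction scheme of \cite{EGP,BP,PR}, but use none of their lemmas. The simplification lies in the two steps which \cite{PR} takes from \cite{EGP}.

The first is the bound $C|\log\rho|$ for the inverse of the linearized operator. In \cite{EGP,DKM} its proof goes through a contradiction argument, with rescaled limits, the classification of the limiting kernel and auxiliary test functions. Here it is a direct computation. Each bubble is a round sphere, and off the first spherical harmonics its potential, up to a mean value term, consumes at most one third of the Dirichlet integral. Two bubbles therefore leave one third, and no localization is needed. The mean value terms have the wrong sign, and we reverse it by an explicit reflection.

The second is the $C^1$ expansion of the reduced energy. We compute only its gradient, which requires one elementary integral. This suffices for the category argument, and it also gives the rate in (i).

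Several ideas are borrowed. The use of the spectrum of the sphere for bubbles is classical, see for instance \cite{BE}. Coercivity on the complement of the center, scale and amplitude directions belongs to the method of Bahri \cite{Bahri}; see \cite{ABA,AHWZ} for mean field equations. In that method scales and amplitudes are additional unknowns, which the reflection allows us to avoid. Testing an indefinite form against a reflected function is known as $T$-coercivity \cite{BCZ}. Testing the equation against the translation modes is standard in reductions such as \cite{EGP,DKM}. The category argument follows \cite{BP,BaPi}, and the observation that the error improves at critical points of $\Hg$ is in the Appendix of \cite{PR}.

Section~\ref{sec:ansatz} sets up the ansatz, Section~\ref{sec:finitedim} carries out the reduction, and Section~\ref{sec:reduced} solves the reduced problem and proves Theorem~\ref{thm:main}. The Appendix rules out triple zeros in simply connected domains and contains the two remarks mentioned above.

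\section{Ansatz and basic estimates}\label{sec:ansatz}

Let $\ip uv=\int_\Omega\nabla u\cdot\nabla v$, and let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. Functions in $H^1_0(\Omega)$ are extended by zero to $\rr^2$. For $g\in L^p(\Omega)$, $p>1$, we define $i^*g\in H^1_0(\Omega)$ by $\ip{i^*g}v=\int_\Omega gv$. For $v\in H^1(\Omega)$, we let $Pv\in H_0^1(\Omega)$ be $v$ minus the harmonic function with the same boundary values, so that $\|Pv\|\le\|\nabla v\|_2$. Trudinger's inequality \cite{Tru} gives, for all $q<\infty$,
\begin{equation}\label{tru}
\|v\|_q\le C_q\|v\|,\qquad \sup_{\|v\|\le1}\|e^{|v|}\|_q<\infty .
\end{equation}

Set $\si_1=1$, $\si_2=-1/\ga$, $a_1=1$, $a_2=\tau\ga$. The right-hand side of \eqref{p} is then $f(u)=\rho^2\sum_i\si_ia_ie^{u/\si_i}$. The solutions of \eqref{p} are the critical points of the smooth functional
$$
J(u)=\frac12\|u\|^2-\rho^2\sum_i\si_i^2a_i\int_\Omega e^{u/\si_i},\qquad \nabla J(u)=u-i^*f(u),
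$$
and they are smooth in $\overline\Omega$ by \eqref{tru} and elliptic regularity.

We fix a compact set $\cN\subset\FO$, to be chosen in Lemma~\ref{lem:LS}, and an open neighborhood $\cO$ of $\cN$ with compact closure in $\FO$. All estimates are uniform for $\xi\in\cO$ and $\rho$ small. The symbol $O(\rho^{n-})$ denotes a quantity bounded by $C_\eps\rho^{n-\eps}$ for every $\eps>0$. The letter $j$ always denotes the index in $\{1,2\}$ different from $i$.

\subsection{Ansatz}
With $\de_i$ as in \eqref{delta}, let
$$
r_i=(\de_i^2+|x-\xi_i|^2)^{1/2},\qquad e^{w_i}=\frac{8\de_i^2}{r_i^4},\qquad W=W^\xi=\si_1Pw_1+\si_2Pw_2 .
$$
Then $-\Delta w_i=e^{w_i}$, the ratio $\de_i/\rho$ is a smooth positive function of $\xi$ alone, and $\int_{\rr^2\setminus\Omega}e^{w_i}=O(\rho^2)$. We look for a solution $u=W+\phi$.

By scaling,
\begin{equation}\label{Lp}
\|e^{w_i}r_i^n\|_p\le C_p\,\rho^{\,n-2+2/p}\qquad(n=0,1,2,\quad p>1).
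\end{equation}
Taking $p$ close to $1$ and using H\"older's inequality and \eqref{tru}, we get the estimate which controls all our error terms. For $n=0,1,2$, for $\|\phi\|\le1$ and for any fixed number $l\ge0$ of factors $v_1,\dots,v_l\in H^1_0(\Omega)$,
\begin{equation}\label{basic}
\int_\Omega e^{w_i}r_i^n\,e^{C|\phi|}\,|v_1\cdots v_l|=O(\rho^{n-})\,\|v_1\|\cdots\|v_l\| .
\end{equation}

\begin{lemma}\label{lem:W}
Uniformly in $\Omega$ we have
\begin{equation}\label{Pw}
Pw_i=-4\log r_i+8\pi H(x,\xi_i)+O(\rho^2),
\end{equation}
and $a_i\rho^2e^{W/\si_i}=e^{w_i}E_i$, where
\begin{equation}\label{E}
E_i=1+\frac{4\pi}{\si_i^2}\,\nabla_{\xi_i}\Hg(\xi)\cdot(x-\xi_i)+O(r_i^2).
\end{equation}
\end{lemma}

\begin{proof}
The remainder in \eqref{Pw} is harmonic, with boundary values $2\log(1+\de_i^2/|x-\xi_i|^2)$. Hence it is $O(\rho^2)$, even in $C^1(\overline\Omega)$.

Let $\Phi_i(x)=8\pi\big[H(x,\xi_i)+\frac{\si_j}{\si_i}G(x,\xi_j)\big]$. Then \eqref{delta} reads $8\de_i^2=a_i\rho^2e^{\Phi_i(\xi_i)}$, and $\nabla\Phi_i(\xi_i)=4\pi\si_i^{-2}\nabla_{\xi_i}\Hg$ by the symmetry of $G$ and $H$. By \eqref{Pw},
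$$
E_i=\exp\Big\{8\pi H(x,\xi_i)+\frac{\si_j}{\si_i}Pw_j-\Phi_i(\xi_i)+O(\rho^2)\Big\}.
$$
In a small fixed ball around $\xi_i$ the exponent is $\Phi_i(x)-\Phi_i(\xi_i)+O(\rho^2)$, and \eqref{E} is Taylor's formula. Outside this ball, \eqref{E} only says that $E_i$ is bounded. This is true because $Pw_j\ge0$ and $\si_j/\si_i<0$.
\end{proof}

\subsection{The bubbles as spheres}
The map $Y_i=(Y_i^0,Y_i^1,Y_i^2)$ with components
$$
Y_i^0=\frac{2\de_i^2}{r_i^2}-1=-\frac{\de_i}2\,\frac{\partial w_i}{\partial\de_i},\qquad
Y_i^k=\frac{2\de_i(x-\xi_i)_k}{r_i^2}=\frac{\de_i}2\,\frac{\partial w_i}{\partial\xi_{i,k}}\quad(k=1,2)
$$
is an inverse stereographic projection of $\rr^2$ to the unit sphere $S^2$. It is conformal, and it pulls the area element back to $\frac12e^{w_i}dx$. Consequently $-\Delta Y_i^k=e^{w_i}Y_i^k$ and
\begin{equation}\label{moments}
\int_{\rr^2}e^{w_i}=8\pi,\qquad\int_{\rr^2}e^{w_i}Y_i^k=0,\qquad\int_{\rr^2}e^{w_i}Y_i^kY_i^l=\frac{8\pi}3\one_{k=l}.
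\end{equation}
Let $Z_i^k=PY_i^k$, so that $\ip{Z_i^k}v=\int_\Omega e^{w_i}Y_i^kv$. For $\phi,v\in H_0^1(\Omega)$ define
$$
m_i(v)=\frac1{8\pi}\int_\Omega e^{w_i}v,\qquad Q(\phi,v)=\ip\phi v-\int_\Omega(e^{w_1}+e^{w_2})\phi v,
$$
and write $m=(m_1,m_2)$. By \eqref{basic}, the form $Q$ has norm $O(\rho^{0-})$. Moreover $8\pi m_i(v)=\ip{Pw_i}v$, and $\|Pw_i\|^2=\int_\Omega e^{w_i}Pw_i\le C|\log\rho|$ by \eqref{Pw}. Hence
\begin{equation}\label{mean}
|m(v)|\le C|\log\rho|^{1/2}\|v\| .
\end{equation}

\begin{lemma}\label{lem:Z}
For $i,i'\in\{1,2\}$, $k,l\in\{0,1,2\}$ and $v\in H^1_0(\Omega)$,
\begin{gather}
Z_i^k=Y_i^k+\one_{k=0}+O(\rho),\qquad Z_i^k=O(r_j)\qquad\hbox{in }\Omega,\label{Z}\\
\ip{Z_i^k}{Z_{i'}^l}=\frac{8\pi}3\one_{(i,k)=(i',l)}+O(\rho^{1-}),\qquad m_{i'}(Z_i^0)=\one_{i=i'}+O(\rho^{1-}),\label{gram}\\
Q(Z_i^k,v)=-8\pi m_i(v)\one_{k=0}+O(\rho^{1-})\|v\|.\label{QZ}
\end{gather}
\end{lemma}

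\begin{proof}
We have $|Y_i^k+\one_{k=0}|\le2\de_i/r_i$. This is $O(\rho)$ on $\partial\Omega$, so the maximum principle gives the first part of \eqref{Z}. Thus $Z_i^k=O(\rho/r_i)$, and the second part follows from $r_1r_2\ge c\rho$. Now insert \eqref{Z} into the integrals in \eqref{gram} and into
$$
Q(Z_i^k,v)=\int_\Omega e^{w_i}(Y_i^k-Z_i^k)v-\int_\Omega e^{w_j}Z_i^kv,
$$
using the first part against $e^{w_i}$ and the second against $e^{w_j}$. The claims follow from \eqref{moments} and \eqref{basic}.
\end{proof}

\subsection{The error term $\phi$}
Greek indices $\al,\be$ run over the four pairs $(i,k)$ with $i,k\in\{1,2\}$. For $\al=(i,k)$ we write $Z_\al=Z_i^k$, $\si_\al=\si_i$, $\de_\al=\de_i$ and $\partial_\al=\partial/\partial\xi_{i,k}$. Let $K$ be the span of the four $Z_\al$, and let $\Pi$, $\Pi^\perp$ be the orthogonal projections of $H_0^1(\Omega)$ onto $K$, $K^\perp$. We take $\phi\in K^\perp$. Since $-\Delta W=\sum_i\si_ie^{w_i}$, Lemma~\ref{lem:W} gives
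\begin{equation}\label{gradJ}
\ip{\nabla J(W+\phi)}v=Q(\phi,v)-\int_\Omega N(\phi)v,
\end{equation}
where
$$
N(\phi)=\sum_i\si_ie^{w_i}\Big(E_ie^{\phi/\si_i}-1-\frac\phi{\si_i}\Big).
$$

\section{The finite dimensional reduction}\label{sec:finitedim}

This section solves the equation up to an element of $K$.

\begin{prop}\label{prop:phi}
For small $\rho$ and $\xi\in\cO$ there is exactly one $\phi=\phi^\xi\in K^\perp$ with $\|\phi\|\le\rho^{1/2}$ and $\Pi^\perp\nabla J(W^\xi+\phi)=0$. It depends smoothly on $\xi$, and
\begin{equation}\label{phi}
\|\phi^\xi\|=O(\rho^{1-})\,|\nabla\Hg(\xi)|+O(\rho^{2-}).
\end{equation}
\end{prop}

\subsection{The linear theory}
Let $L:K^\perp\to K^\perp$ be the self-adjoint operator defined by $\ip{L\phi}v=Q(\phi,v)$.

\begin{prop}\label{prop:L}
For small $\rho$, the operator $L$ is invertible and $\|L^{-1}\|\le C|\log\rho|$.
\end{prop}

\begin{proof}
\emph{The spectral gap.} Let $\psi\in H^1_0(\Omega)$ be orthogonal to all six functions $Z_i^k$. Transport $\psi$ to $S^2$ by $Y_i$. Its Dirichlet integral is unchanged, its mean is $m_i(\psi)$, and it is orthogonal to the three coordinate functions. The spectrum of $-\Delta_{S^2}$ begins with $0,2,6$, and the coordinates span the eigenspace of $2$. Therefore
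$$
\int_\Omega e^{w_i}\psi^2-8\pi m_i(\psi)^2=2\int_{S^2}\big(\psi-m_i(\psi)\big)^2\le\frac13\|\psi\|^2 .
$$
Adding the inequalities for $i=1,2$ gives
\begin{equation}\label{gap}
Q(\psi,\psi)+8\pi|m(\psi)|^2\ge\frac13\|\psi\|^2 .
\end{equation}

\emph{The reflection.} Let $e_i=\Pi^\perp Z_i^0$. By \eqref{gram}, $\|e_i-Z_i^0\|=O(\rho^{1-})$, so \eqref{gram} and \eqref{QZ} remain true with $e_i$ in place of $Z_i^0$. Given $\phi\in K^\perp$ with $\|\phi\|=1$, write
$$
\phi=\psi+b_1e_1+b_2e_2,\qquad\psi\in K^\perp,\quad\psi\perp e_1,e_2 .
$$
Then $\|\psi\|+|b|\le C$, and \eqref{gap} applies to $\psi$. Up to errors $O(\rho^{1-})$, we have $m(\phi)=m(\psi)+b$ and
\begin{align*}
Q(\phi,\phi)&=Q(\psi,\psi)-16\pi\,b\cdot m(\psi)-8\pi|b|^2\\
&=Q(\psi,\psi)+8\pi|m(\psi)|^2-8\pi|m(\phi)|^2 .
\end{align*}
To reverse the last sign we test with
$$
\phi^*=\phi-2m_1(\phi)e_1-2m_2(\phi)e_2\in K^\perp .
$$
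By \eqref{QZ}, this adds $16\pi|m(\phi)|^2+O(\rho^{1-})$. Hence, by \eqref{gap},
$$
Q(\phi,\phi^*)\ge A^2-O(\rho^{1-}),\qquad\hbox{where } A^2=\frac13\|\psi\|^2+8\pi|m(\phi)|^2 .
$$
From $b=m(\phi)-m(\psi)+O(\rho^{1-})$ and \eqref{mean} we get
$$
1\le\|\psi\|+C|b|\le C|\log\rho|^{1/2}A+O(\rho^{1-}).
$$
Thus $A\ge c|\log\rho|^{-1/2}$. It follows that $Q(\phi,\phi^*)\ge A^2/2$ and $\|\phi^*\|\le1+CA\le C|\log\rho|^{1/2}A$. Therefore
$$
\|L\phi\|\ge\frac{Q(\phi,\phi^*)}{\|\phi^*\|}\ge\frac{cA}{|\log\rho|^{1/2}}\ge\frac c{|\log\rho|}.
$$
A self-adjoint operator satisfying such a lower bound is invertible.
\end{proof}

\subsection{The contraction argument}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
By \eqref{gradJ}, we must find a fixed point of $T(\phi)=L^{-1}\Pi^\perp i^*N(\phi)$ in $K^\perp$. We have
$$
N(0)=\sum_i\si_ie^{w_i}(E_i-1),\qquad N'(\phi)v=\sum_ie^{w_i}(E_ie^{\phi/\si_i}-1)v,
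$$
and, by \eqref{E},
\begin{equation}\label{pointwise}
|E_ie^{\phi/\si_i}-1|\le C(r_i+|\phi|)e^{C|\phi|}.
\end{equation}
So \eqref{E} and \eqref{basic} give, for $\|\phi\|\le1$,
\begin{equation}\label{N}
\begin{aligned}
\|i^*N(0)\|&=O(\rho^{1-})|\nabla\Hg(\xi)|+O(\rho^{2-}),\\
\|i^*(N'(\phi)v)\|&=O(\rho^{0-})(\rho+\|\phi\|)\|v\| .
\end{aligned}
\end{equation}
By Proposition~\ref{prop:L}, $\|T(0)\|=O(\rho^{1-})$, and $\|T'\|\le1/2$ on the ball $\|\phi\|\le\rho^{1/2}$. Thus $T$ is a contraction of this ball into itself. Its fixed point satisfies $\|\phi^\xi\|\le2\|T(0)\|$, which gives \eqref{phi}.

Finally, $\phi^\xi$ is a zero of the smooth map $(\xi,\phi)\mapsto\Pi\phi+\Pi^\perp\nabla J(W^\xi+\phi)$ on $\cO\times H^1_0(\Omega)$. The $\phi$-derivative is block triangular with respect to $K\oplus K^\perp$, with invertible diagonal blocks $I$ and $L(I-T'(\phi^\xi))$. Smoothness follows from the implicit function theorem and uniqueness.
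\end{proof}

\section{The reduced problem}\label{sec:reduced}

Put $u^\xi=W^\xi+\phi^\xi$ and $\widetilde J(\xi)=J(u^\xi)$. What we need to know about $\widetilde J$ is collected in the next statement.

\begin{prop}\label{prop:red}
For small $\rho$ we have
\begin{equation}\label{red}
\nabla\widetilde J=-32\pi^2\,\nabla\Hg+O(\rho^{1-})\qquad\hbox{in }\cO .
\end{equation}
If $\nabla\widetilde J(\xi)=0$, then $u^\xi$ solves \eqref{p}. The map $\xi\mapsto u^\xi$ is injective on $\cN$.
\end{prop}

For $v\in H^1_0(\Omega)$ let $B_\al(\xi,v)=\ip{v-W^\xi}{Z_\al}$, so that $B_\al(\xi,u^\xi)=0$.

\begin{lemma}\label{lem:B}
We have $\|\partial_\be W\|\le C/\rho$. If $\|v-W^\xi\|=O(\rho^{1-})$, then the derivative of $B_\al$ at fixed $v$ satisfies
\begin{equation}\label{B}
-\partial_\be B_\al(\xi,v)=\frac{16\pi\si_\al}{3\de_\al}\one_{\al=\be}+O(\rho^{0-}).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $Y_i^k$,
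$$
\partial_\be W=\frac{2\si_\be}{\de_\be}Z_\be-2\sum_i\si_i(\partial_\be\log\de_i)Z_i^0,\qquad\partial_\be\log\de_i=O(1).
$$
By scaling, $\|\partial_\be Z_i^k\|\le\|\nabla\partial_\be Y_i^k\|_{L^2(\rr^2)}\le C/\rho$. Since $-\partial_\be B_\al=\ip{\partial_\be W}{Z_\al}-\ip{v-W}{\partial_\be Z_\al}$, both claims follow from \eqref{gram}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
By Proposition~\ref{prop:phi}, $\nabla J(u^\xi)=\sum_\al c_\al Z_\al$ and $\|\phi^\xi\|=O(\rho^{1-})$. Take $v=Z_\al$ in \eqref{gradJ}, with $\al=(i,k)$. By \eqref{QZ} and \eqref{N}, both $Q(\phi^\xi,Z_\al)$ and $\int_\Omega(N(\phi^\xi)-N(0))Z_\al$ are $O(\rho^{2-})$. Using \eqref{E}, \eqref{Z} and \eqref{basic} for the remaining term $\int_\Omega N(0)Z_\al$, we find
\begin{align*}
\ip{\nabla J(u^\xi)}{Z_\al}&=-\frac{4\pi}{\si_i}\,\nabla_{\xi_i}\Hg\cdot\int_{\rr^2}e^{w_i}(x-\xi_i)Y_i^k\,dx+O(\rho^{2-})\\
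&=-\frac{16\pi^2\de_\al}{\si_\al}\,\partial_\al\Hg+O(\rho^{2-}),
\end{align*}
because $\int_{\rr^2}16\,y_ky_l(1+|y|^2)^{-3}dy=4\pi\one_{k=l}$. By \eqref{gram},
\begin{equation}\label{c}
c_\al=-\frac{6\pi\de_\al}{\si_\al}\,\partial_\al\Hg+O(\rho^{2-}).
\end{equation}
Differentiating the identity $B_\al(\xi,u^\xi)=0$ shows that $\ip{Z_\al}{\partial_\be u^\xi}$ equals the left-hand side of \eqref{B} at $v=u^\xi$. Hence
$$
\partial_\be\widetilde J=\sum_\al c_\al\ip{Z_\al}{\partial_\be u^\xi}=\sum_\al c_\al\Big(\frac{16\pi\si_\al}{3\de_\al}\one_{\al=\be}+O(\rho^{0-})\Big).
$$
Together with \eqref{c}, this is \eqref{red}. The matrix in parentheses is invertible, so $\nabla\widetilde J(\xi)=0$ forces $c=0$, that is, $\nabla J(u^\xi)=0$.

Suppose now that $u^\xi=u^{\xi'}=u$ with $\xi,\xi'\in\cN$, and let $w_i'$ be the bubbles attached to $\xi'$. By \eqref{pointwise} and \eqref{basic}, both $e^{w_i}$ and $e^{w_i'}$ are within $O(\rho^{1-})$ of $a_i\rho^2e^{u/\si_i}$ in $L^1(\Omega)$. So they are within $O(\rho^{1-})$ of each other in $L^1(\rr^2)$. If $\xi_i\ne\xi_i'$, their integrals over the half-plane $(x-\xi_i)\cdot(\xi_i'-\xi_i)>0$ differ by at least $c\min\{1,|\xi_i-\xi'_i|/\rho\}$. Thus $|\xi-\xi'|=O(\rho^{2-})$. By Lemma~\ref{lem:B}, $\|u-W^\zeta\|=O(\rho^{1-})$ for all $\zeta$ on the segment $[\xi,\xi']$, and \eqref{B} holds along it. Integrating \eqref{B}, we see that $0=B(\xi',u)-B(\xi,u)$ is an invertible matrix applied to $\xi'-\xi$. Hence $\xi=\xi'$.
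\end{proof}

It remains to choose $\cN$.

\begin{lemma}\label{lem:LS}
There are a compact set $\cN\subset\FO$ and $\eta>0$, depending only on $\Omega$ and $\ga$, such that every function $g$ which is smooth near $\cN$ and satisfies $|\nabla g-\nabla\Hg|<\eta$ on $\partial\cN$ has at least $\cat(\FO)$ critical points in $\cN$. If $\ga=1$, then $\cN$ is invariant under the exchange of $\xi_1$ and $\xi_2$, and every invariant such $g$ has at least $\cat(\FO/\!\sim)$ pairs of critical points in $\cN$.
\end{lemma}

\begin{proof}
Move $\xi_1$ and $\xi_2$ for unit time along a smooth vector field on $\overline\Omega$ which points strictly inward on $\partial\Omega$. They stay distinct and end at distance at least $2d$ from $\partial\Omega$, for some fixed $d>0$. Then move each of them by $d$ away from the other, along the line joining them. This deforms $\FO$ into a compact subset $S$, so $\cat_{\FO}(S)=\cat(\FO)$.

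The function $H(x,x)$ is bounded above and tends to $-\infty$ at $\partial\Omega$, while $G$ is positive and blows up on the diagonal. Hence the superlevel sets of $\Hg$ are compact. By Sard's theorem there is a regular value $a<\min_S\Hg$. Let $\cN=\{\Hg\ge a\}$ and $\eta=\min_{\partial\cN}|\nabla\Hg|$. Then $\nabla g\cdot\nabla\Hg>0$ on $\partial\cN$, so the flow of $\nabla g$ preserves $\cN$ for positive times.

The classical Ljusternik--Schnirelmann argument (see e.g.\ \cite{Amb}) now applies. Suppose that $g$ has finitely many critical points in $\cN$, and that $n\ge0$ of them lie at level $t$. For small $\eps$, the flow pushes $\cN\cap\{g\ge t-\eps\}$, with $n$ small balls removed, into $\cN\cap\{g\ge t+\eps\}$. So the category in $\FO$ of $\cN\cap\{g\ge t\}$ jumps by at most $n$ at $t$. As $t$ decreases, this category goes from $0$ to $\cat_{\FO}(\cN)=\cat(\FO)$, which proves the count.

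If $\ga=1$, the exchange is an isometry without fixed points which preserves $\Hg$ and commutes with the deformation. The same argument then works on the quotient manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{red}, Lemma~\ref{lem:LS} applies to $g_\rho=-\widetilde J/(32\pi^2)$ for small $\rho$. By Proposition~\ref{prop:red}, the resulting critical points $\xi_\rho\in\cN$ give at least $\cat(\FO)$ distinct solutions $u_\rho=u^{\xi_\rho}$. We write $\phi_\rho=\phi^{\xi_\rho}$.

\emph{Proof of (i).} By \eqref{red}, $\nabla\Hg(\xi_\rho)=O(\rho^{1-})$. Then \eqref{phi} gives $\|\phi_\rho\|=O(\rho^{2-})$, which is the stated bound. The formula for $u_\rho$ is \eqref{Pw}.

\emph{Convergence.} Along a subsequence $\xi_\rho\to\xi^*\in\cN$, and $\nabla\Hg(\xi^*)=0$. By \eqref{Pw}, whose remainder is small in $C^1$, we have $W\to G_{\xi^*}$ in $W_0^{1,q}(\Omega)$ for $q<2$, and locally uniformly in $\overline\Omega\setminus\{\xi_1^*,\xi_2^*\}$. Next, $-\Delta\phi_\rho=\sum_i\si_ie^{w_i}(E_ie^{\phi_\rho/\si_i}-1)$. By \eqref{pointwise}, \eqref{tru} and \eqref{Lp} with $p=3/2$,
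$$
\|\Delta\phi_\rho\|_{4/3}\le C\big(\rho^{1/3}+\rho^{-2/3}\|\phi_\rho\|\big)\to0 .
$$
So $\phi_\rho\to0$ uniformly, as well as in $H^1_0(\Omega)$. Thus $u_\rho\to G_{\xi^*}$ in $W^{1,q}_0(\Omega)$ and locally uniformly in $\overline\Omega\setminus\{\xi_1^*,\xi_2^*\}$. Elliptic estimates for \eqref{p} upgrade the latter convergence to $C^2_{\rm loc}$.

\emph{Proof of (ii).} Since $u_\rho-W$ is bounded, \eqref{Pw} gives a fixed $R>0$ such that $u_\rho>0$ in $B_R(\xi_{\rho,1})$, $u_\rho<0$ in $B_R(\xi_{\rho,2})$, and $|u_\rho|\le C$ outside these balls. In particular $u_\rho$ changes sign, and the balls lie in two different nodal domains.

Let $\omega$ be a further nodal domain. It misses the balls, so $|\Delta u_\rho|\le C\rho^2(|1-\tau|+|u_\rho|)$ in $\omega$, and $u_\rho=0$ on $\partial\omega$. The maximum principle gives $\sup_\omega|u_\rho|\le(\operatorname{diam}\Omega)^2\sup_\omega|\Delta u_\rho|$. Hence, for small $\rho$,
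$$
\sup_\omega|u_\rho|\le C|1-\tau|\rho^2 .
$$
If $\tau=1$, this is impossible. In general, suppose that such domains $\omega$ exist along a sequence $\rho\to0$, and pass to a convergent subsequence. They cannot contain balls of a fixed radius, since $G_{\xi^*}$ does not vanish on any open set. At a maximum point of $|u_\rho|$ in $\omega$, we have $u_\rho=O(\rho^2)$ and $\nabla u_\rho=0$. There the Hessian is semidefinite with trace $O(\rho^2)$, so it is itself $O(\rho^2)$. By the $C^2$ convergence, these points accumulate at a triple zero of $G_{\xi^*}$. Lemma~\ref{lem:triple} in the Appendix shows that no triple zero exists when $\Omega$ is simply connected.

\emph{Proof of (iii).} Let $\ga=\tau=1$ and take $\cO$ invariant under the exchange of $\xi_1$ and $\xi_2$. The exchange turns $W$ into $-W$ and leaves $K$ unchanged. Since $J$ is even, the uniqueness in Proposition~\ref{prop:phi} shows that it turns $u^\xi$ into $-u^\xi$. So $g_\rho$ is invariant, and the second part of Lemma~\ref{lem:LS} applies.
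\end{proof}

\section{Appendix}

We use two classical facts about a conformal map $F$ of the unit disc onto a smooth simply connected domain \cite{Pom}: it extends to a smooth diffeomorphism of the closures, and it satisfies Bieberbach's inequality $|F''(0)|\le4|F'(0)|$.

\begin{lemma}\label{lem:triple}
If $\Omega$ is simply connected and $\xi$ is a critical point of $\Hg$, then $G_\xi$ has no triple zero.
\end{lemma}

\begin{proof}
Exchanging the two points and replacing $\ga$ by $1/\ga$ multiplies $\Hg$ and $G_\xi$ by nonzero constants, so we may assume $\ga\le1$. Choose $F$ with $F(0)=\xi_1$ and $F(s)=\xi_2$, where $0<s<1$. Then
$$
G_\xi(F(z))=4\operatorname{Re}\Big[-\log z+\frac1\ga\log\frac{z-s}{1-sz}\Big].
$$
A triple zero gives a double zero of the derivative of the bracket, hence a double root of $\ga(z-s)(1-sz)-(1-s^2)z$. The product of the roots of this quadratic is $1$, so the double root is $\pm1$. Since $\ga\le1$, it is $-1$, and $\ga=(1-s)/(1+s)$.

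On the other hand, the function $\Phi_1=G_\xi+4\log|x-\xi_1|$ from the proof of Lemma~\ref{lem:W} is stationary at $\xi_1$. Differentiating $\Phi_1\circ F$ at $0$ yields
$$
\frac{F''(0)}{2F'(0)}=\frac{1-s^2}{\ga s}=\frac{(1+s)^2}s>4,
$$
which contradicts Bieberbach's inequality.
\end{proof}

\begin{rmk}\label{rmk:model}
When $\tau\ne1$ we have $f(0)\neq0$, and a constant source can create a microscopic nodal domain near a triple zero. For $c>0$, the function $v=y(y^2-3x^2-cy+c^2/8)$ solves $-\Delta v=2c$ in $\{y>0\}$ and vanishes on $\{y=0\}$. It tends to the harmonic function $y^3-3x^2y$ as $c\to0$. Yet it has a positive nodal domain of diameter $O(c)$ in the strip $0<y<c/2$. This is not a counterexample for \eqref{p}, but it shows that convergence to a harmonic limit cannot by itself settle the case left open in (ii).
\end{rmk}

\begin{rmk}\label{rmk:family}
Suppose that $\Hg$ has finitely many critical points in $\cN$, and surround them by small disjoint closed balls in the interior of $\cN$. Call such a point $p$ \emph{removable} if $g_\rho$ has no critical point in its ball for some arbitrarily small values of $\rho$. For each removable $p$, take such a small $\rho$ and add to $\Hg$ the function $\chi_p\,\big(g_\rho-\Hg-g_\rho(p)+\Hg(p)\big)$, where $\chi_p$ is a fixed cutoff supported in the ball and equal to $1$ near $p$. By \eqref{red}, the critical points of the new function in $\cN$ are exactly the non-removable points. By Lemma~\ref{lem:LS} there are at least $\cat(\FO)$ of them. Each is the limit of critical points $\xi_\rho$ of $g_\rho$ as $\rho\to0$, so no subsequence is needed in this case.
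\end{rmk}

\end{document}
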